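# Existence and Stability of Localized Spot Patterns for a Bulk-Membrane Coupled Brusselator Model in a Cell of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a singularly perturbed Brusselator on the boundary of a three-dimensional domain, coupled to linear diffusion from an interior point source. For the unit ball, Gomez described its spot patterns by formal asymptotics. We prove that such patterns are exact steady states, in any smooth domain with connected boundary. Every equilibrium of nonzero index of an explicit drift field yields a positive $N$-spot solution, provided the spot strength avoids a locally finite set. The strength may be arbitrarily large, and no hypothesis on the spot profile is needed. We show that the unstable spectrum is determined by a single planar spot and by the Jacobian of the drift field. For strengths below a constant independent of the small parameter, only the Jacobian matters. On the ball we obtain rings of any number of spots, and we prove that the formal recirculation threshold is exactly the existence threshold of the full system.

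## 1. Introduction

Many signalling molecules react on a cell's membrane and also travel through its interior. Gomez [1] modelled this by the system

$$
\begin{aligned}
&u_t=\varepsilon^2\Delta u-u+fu^2v+\varepsilon^2K_2w,\qquad \tau_vv_t=D_v\Delta v+\varepsilon^{-2}(u-u^2v)&&\text{on }\Gamma,\\
&\tau_ww_t=D_w\Delta w-w+E_0\delta(x-x_0)&&\text{in }\Omega,\\
&D_w\partial_nw+K_2w=\varepsilon^{-2}K_1u&&\text{on }\Gamma.
\end{aligned}\tag{1.1}
$$

Here $\Gamma=\partial\Omega$, $x_0\in\Omega$, $0<f<1$, $0\le K_1<1$, and the other constants are positive. On $\Gamma$, $\Delta$ is the Laplace–Beltrami operator. For the unit ball, [1] formally derived $N$-spot quasi-equilibria, an existence threshold $K_1<K_1^\star$, instability criteria and a law of slow motion. Hopf instabilities were assumed absent.

That analysis extends the formal theory of [2–4], which was developed further in [5, 6]. Each spot is modelled on a planar *core problem*, whose solutions are computed numerically in those works. The rigorous constructions of Wei and Winter [7] and of Tse, Wei and Winter [8] concern regimes in which the second component is asymptotically constant across a spot, so that the profile solves a scalar equation. Chen and Kolokolnikov [9] treat a scalar model of the core. For bulk-surface systems, Watanabe [10] recently constructed pulses on the boundary curve of a planar domain, with bistable kinetics. We know of no earlier existence proof for spots of (1.1).

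In this paper $\Omega\subset\mathbb R^3$ is any smooth bounded domain with connected boundary, and all parameters are fixed as $\varepsilon\to0$. Replacing $E_0$ by $E_0/\sqrt{D_v}$ and $\tau_v$ by $\tau_v/D_v$, and rescaling the concentrations, we take $D_v=1$.

To eliminate the bulk, set $T_\lambda\phi=K_2\hat w|_\Gamma$, where

$$D_w\Delta \hat w=(1+\tau_w\lambda)\hat w\ \text{ in }\Omega,\qquad D_w\partial_n\hat w+K_2\hat w=\phi\ \text{ on }\Gamma,$$

and write $T=T_0$. At a steady state $\varepsilon^2K_2w|_\Gamma=K_1Tu+\varepsilon^2e$. The feed $e$ is smooth, positive and proportional to $E_0$. With $a=1-f$ and $z=u+fv$, the steady equations are

$$\varepsilon^2\Delta u-u+u^2(z-u)+K_1Tu+\varepsilon^2e=0,\tag{1.2}$$

$$\varepsilon^2\Delta z=(a-K_1T)u-\varepsilon^2e.\tag{1.3}$$

Section 2 proves the main existence result, Theorem 2. Sections 3 and 4 treat the $O(1)$ and the small eigenvalues, and lead to the stability criterion in Corollary 8. Section 5 gives examples and the exact threshold, and Section 6 states what remains open. The appendices contain the analysis of the core problem and the operator estimates.

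## 2. Construction of Spot Equilibria

### 2.1 The core problem

A spot of strength $S>0$ is a positive radial solution on $\mathbb R^2$ of

$$\Delta U-U+fU^2V=0,\qquad \Delta V+U-U^2V=0,$$

with $U\to0$ and $V=S\log|y|+\chi(S)+o(1)$ at infinity. The function $Z=U+fV$ satisfies $\Delta Z=aU$.

Let $Y$ be the space of continuous functions with finite norm $\sup e^{|y|/2}|g|$, and let $X=\{g\in C^1:g,\nabla g\in Y\}$. Put $\Phi=\frac1{2\pi}\log|y|$. For $(U,c,\alpha)\in X\times\mathbb R\times\mathbb R^2$ define $P=c+\alpha\cdot y+a\Phi*U$ and

$$\mathcal F(U,c,\alpha;S)=\Big(U-(1-\Delta)^{-1}\big[U^2(P-U)\big],\ \int U-\frac{2\pi fS}{a},\ \int yU\Big).$$

A spot is a zero of $\mathcal F$ with $c=f\chi(S)$ and $\alpha=0$. We call it *nondegenerate* if the derivative $D\mathcal F$ in $(U,c,\alpha)$ is invertible. No symmetry is imposed, so this condition covers all angular modes.

**Proposition 1.** *For each $f\in(0,1)$ there is a set $\mathcal S_f\subset(0,\infty)$, with finitely many points in each bounded interval, such that the following holds. Every compact interval $J\subset(0,\infty)\setminus\mathcal S_f$ carries an analytic family $(U_S,V_S)$, $S\in J$, of nondegenerate spots.*

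The proof is in Appendix A. For small $S$ we always use the initial branch constructed there. By the integral equation, $U_S$, $\nabla U_S$ and their $S$-derivatives are $O(e^{-3|y|/4})$.

### 2.2 The reduced problem

Let $G$ invert $-\Delta$ on functions of mean zero, with $G1=0$. Define

$$M=(1-K_1T)^{-1},\qquad m=M1,\qquad \mathcal G=a^{-1}G(1-fM).$$

By Appendix B, the kernel of $\mathcal G$ is

$$\mathcal G(x,x')=-\frac1{2\pi}\log|x-x'|+\kappa|x-x'|+H(x,x'),\qquad \kappa=\frac{fK_1K_2}{2\pi aD_w},\quad H\in C^1.\tag{2.1}$$

A configuration $\mathbf x=(x_1,\dots,x_N)$ of distinct points of $\Gamma$ is *admissible* if $\sum_j(1-fm(x_j))>0$. For such $\mathbf x$ define the common strength and the drift by

$$S_c(\mathbf x)=\frac{a\int_\Gamma me}{2\pi\sum_j(1-fm(x_j))},$$

$$F_i(\mathbf x,\mathbf S)=\nabla GMe(x_i)-2\pi S_i\nabla_1H(x_i,x_i)-2\pi\sum_{j\ne i}S_j\nabla_1\mathcal G(x_i,x_j).$$

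Write $F(\mathbf x)$ for the vector field obtained by setting every $S_j=S_c(\mathbf x)$. Its zeros do not depend on $E_0$. On the ball, $S_c$ is the common strength of [1], and $F_i$ is the tangential part of the vector $\boldsymbol\alpha_i$ there.

Suppose a finite group acts on configurations by isometries preserving $\Omega$ and $x_0$, combined with permutations of the labels. We call a connected component of its fixed set a *symmetry class* $\mathcal C$. The field $F$ is tangent to $\mathcal C$. The trivial group gives the whole configuration space.

**Theorem 2.** *Let $\mathcal O$ be an open subset of a symmetry class, whose closure is compact and consists of admissible configurations. Suppose that $F\ne0$ on $\partial\mathcal O$ and that $F$ has nonzero total index in $\mathcal O$. Suppose also that $S_c(\overline{\mathcal O})$ lies in the interior of an interval $J$ as in Proposition 1.*

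*Then for all small $\varepsilon$ there are a positive steady state of (1.1) and a configuration $\mathbf x^\varepsilon\in\mathcal O$, with $F(\mathbf x^\varepsilon)\to0$, such that*

$$u=\sum_iU_S\big(|x-x_i^\varepsilon|/\varepsilon\big)+o(1)\quad\text{uniformly on }\Gamma,\qquad S=S_c(\mathbf x^\varepsilon).$$

*Moreover $v=V_S(|x-x_i^\varepsilon|/\varepsilon)+o(1)$ where $|x-x_i^\varepsilon|=O(\varepsilon)$.*

### 2.3 Proof of Theorem 2

We use a Lyapunov–Schmidt reduction in the inner–outer form of [11]. Recirculation gives each spot an algebraic tail of the same size as the drift. We must show that this tail is radial to leading order.

**Step 1: the ansatz.** Fix $\mathbf x\in\overline{\mathcal O}$ and $\mathbf S\in J^N$. Uniformization gives $\Gamma$ a conformal atlas with Möbius transition maps, invariant under isometries. At $x_i$ it contains a centred chart $\xi_i$, unique up to $O(2)$, in which the metric is $e^{2\sigma_i}|d\xi|^2$ with $\sigma_i=O(|\xi|^2)$. Restrict these charts to separated discs of fixed radius.

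Put $y_i=\xi_i/\varepsilon$ and $d=\min_i|x-x_i|/\varepsilon$. Let $\eta(y)=\eta_*(\varepsilon^{1/4}|y|)$, where the cutoff $\eta_*$ equals $1$ on $[0,1]$ and vanishes beyond $2$. Let $\tilde\eta(y)=\eta(y/2)$.

The unknowns are $(U_i,c_i,\alpha_i)\in X\times\mathbb R^3$ and $n\in L^4(\Gamma)$. The *base point* is $(U_{S_i},f\chi(S_i),0)$ with $n=0$. The estimates below are uniform on the unit ball about it. With $\mathcal A=(1-\varepsilon^2\Delta-K_1T)^{-1}$, define

$$\mu=\varepsilon^{-2}\sum_i(\eta U_i)(y_i),\qquad q=\mathcal A(K_1T\mu+e+n),$$

$$u=\varepsilon^2(\mu+q),\qquad z^0=G\big[e-(a-K_1T)(\mu+q)\big].$$

Since $|T\mu|\le C\varepsilon^{-1}(1+d)^{-1}$, estimate (B.1) gives

$$\|q\|_4\le C\varepsilon^{-1/2},\qquad\|q\|_\infty\le C\varepsilon^{-1}.\tag{2.2}$$

The definition of $q$ implies $\mu+q=M(\mu+n+e+\varepsilon^2\Delta q)$, and $(a-K_1T)M=1-fM$. The operator $\mathcal G\Delta+1$ has order $-1$, so it maps $L^4$ to $L^\infty$. Hence, uniformly on $\Gamma$,

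$$z^0=fGMe-a\mathcal G(\mu+n)+a\varepsilon^2q+O(\varepsilon^{3/2}).\tag{2.3}$$

In chart $i$, define the constant $b_i$ and the function $\zeta_i$ by

$$z^0=b_i+a\Phi*U_i(y)+\varepsilon\zeta_i(y),\qquad\zeta_i(0)=0.$$

The kernel $\mathcal G+\frac1{2\pi}\log|\xi-\xi'|$ is Lipschitz, and $\mathcal Gn$ is bounded in $C^1$. Also $\eta e^{2\sigma_i}=1+O(\varepsilon^2|y|^2)$ except where $U_i$ is exponentially small. Thus (2.3) gives

$$|\zeta_i|\le C(1+|y|),\qquad b_i=\frac{a\log\varepsilon}{2\pi}\int U_i+O(1),\qquad |z^0|\le C|\log\varepsilon|.\tag{2.4}$$

Finally set

$$\bar z=\frac1N\sum_i(c_i-b_i),\qquad z=\bar z+z^0,\qquad Z_i=P_i+\varepsilon\zeta_i,$$

where $P_i=c_i+\alpha_i\cdot y+a\Phi*U_i$.

**Step 2: an auxiliary system.** Let $\Theta(s,t,z)=z(s+2t)-s^2-3st-3t^2$, so that $(s+t)^2(z-s-t)=t^2(z-t)+s\Theta$. We solve

$$\Delta U_i-U_i+\tilde\eta\big[1-e^{2\sigma_i}+e^{2\sigma_i}\Theta(\eta U_i,\varepsilon^2q,Z_i)\big]U_i=0,\qquad\int U_i=\frac{2\pi fS_i}a,\quad\int yU_i=0,\tag{2.5}$$

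$$n=\varepsilon^2q^2(z-\varepsilon^2q)+\sum_i[\Delta_\Gamma,\eta]U_i.\tag{2.6}$$

For a solution, direct substitution shows that the left side of (1.2) equals

$$-\sum_i\omega_i\,(c_i-b_i-\bar z+\alpha_i\cdot y_i),\qquad\omega_i=\eta U_i(\eta U_i+2\varepsilon^2q).\tag{2.7}$$

Equation (2.5) reads $\mathcal F(U_i,c_i,\alpha_i;S_i)=\varepsilon((1-\Delta)^{-1}\mathcal E_i,0,0)$. Since $\sigma_i=O(\varepsilon^{3/2})$ on the support of $\tilde\eta$,

$$\mathcal E_i=\tilde\eta\big[U_i^2\zeta_i+(2Z_i-3U_i)U_i\,\varepsilon q\big]+O(\varepsilon^{1/2})\quad\text{in }Y.\tag{2.8}$$

On that support $|Z_i|\le C\varepsilon^{-1/4}$, so $\|\mathcal E_i\|_Y\le C\varepsilon^{-1/4}$. By (2.2) and (2.4), the right side of (2.6) is $O(\varepsilon^{1/2}|\log\varepsilon|)$ in $L^4$, the commutators being exponentially small.

All these maps are polynomial in the unknowns, and the bounds also hold for complex unknowns. Cauchy's estimates give the same bounds for their derivatives on a smaller ball. As $D\mathcal F$ is invertible, the contraction principle gives a unique solution near the base point, continuous in $(\mathbf x,\mathbf S)$. Its inner components are within $O(\varepsilon^{3/4})$ of the base point, and $\|n\|_4=O(\varepsilon^{1/2}|\log\varepsilon|)$. Substituting these bounds back gives

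$$(U_i,c_i,\alpha_i)=(U_{S_i},f\chi(S_i),0)+\varepsilon D\mathcal F^{-1}\big((1-\Delta)^{-1}\mathcal E_i^0,0,0\big)+O(\varepsilon^{5/4}|\log\varepsilon|),\tag{2.9}$$

where $\mathcal E_i^0$ is $\mathcal E_i$ at the base point.

**Step 3: the multipliers.** Evaluate at the base point, along any sequence $\varepsilon\to0$ on which $(\mathbf x,\mathbf S)$ converges. Write $U=U_{S_i}$. The function $\varepsilon q$ is bounded and satisfies $(1-\varepsilon^2\Delta)\varepsilon q=\varepsilon K_1T\mu+O(\varepsilon^{1/2})$. In the variable $y_i$ it therefore converges locally uniformly to the unique bounded solution of

$$(1-\Delta)Q=\frac{K_1K_2}{2\pi D_w}\,|y|^{-1}*U.$$

This solution is radial. By (2.1) and (2.3), locally uniformly,

$$\zeta_i\to fF_i(\mathbf x,\mathbf S)\cdot y+a\big(Q(y)-Q(0)\big)-a\kappa\int\big(|y-y'|-|y'|\big)U(y')\,dy'.$$

Since $U=O(e^{-3|y|/4})$, (2.8) shows that $\mathcal E_i^0$ converges in $Y$ to $fU^2F_i\cdot y$ plus a radial function. The operator $D\mathcal F$ commutes with $y\mapsto-y$, so the radial part contributes nothing to $\alpha_i$. The other part has preimage $(0,0,-fF_i)$. Hence

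$$\alpha_i=-\varepsilon fF_i(\mathbf x,\mathbf S)+o(\varepsilon)\quad\text{uniformly.}\tag{2.10}$$

By uniqueness, $\alpha_i$ is a well-defined tangent vector at $x_i$, and the construction respects all symmetries.

**Step 4: choice of positions and strengths.** Put

$$B_i=\frac{c_i-b_i-\bar z}{f|\log\varepsilon|}-\frac a{2\pi f}\int_\Gamma\big[e-(a-K_1T)(\mu+q)\big].$$

The first terms sum to zero over $i$, so $\mathbf B=0$ forces both terms to vanish. If also $\boldsymbol\alpha=0$, then (1.3) holds by the definition of $z^0$, and (1.2) holds by (2.7).

Since $M$ is symmetric, the integral equals $f\int me-\int(1-fm)(\mu+n)+f\varepsilon^2\int q\Delta m$. Therefore

$$B_i\to S_i-\frac1N\sum_jS_j+\sum_jS_j(1-fm(x_j))-\frac a{2\pi}\int me.$$

This limit is affine in $\mathbf S$. Its linear part has eigenvalues $1$ and $\sum_j(1-fm(x_j))>0$, and its only zero is $S_i=S_c(\mathbf x)$.

Restrict $\mathbf S$ to vectors invariant under the group. Deforming $F(\mathbf x,\mathbf S)$ linearly to $F(\mathbf x)$ does not change the zeros of the limiting system. Its index therefore equals that of $F$ in $\mathcal O$. By uniform convergence, $(-\boldsymbol\alpha/(\varepsilon f),\mathbf B)$ has a zero for small $\varepsilon$. Elliptic regularity makes the resulting solution smooth, and (2.9) gives its profile.

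**Step 5: positivity.** In chart $i$ we now have $z=c_i+a\Phi*U_i+\varepsilon\zeta_i$. On bounded sets of $y_i$, $z-u\to fV_S>0$. Throughout the chart, $z-u=fS_i\log(1+|y_i|)+O(1)$. Outside the charts, $z-u=\bar z+O(1)\to\infty$. Thus

$$0<v\le C\log(2+d).\tag{2.11}$$

It follows that $u=\mathcal A(fu^2v+\varepsilon^2e)>0$, and then $w>0$. ∎

The proof also justifies the algebraic system of [1] to all orders in $\nu=1/|\log\varepsilon|$. By (2.3), the equations $c_i-b_i=\bar z$ read

$$\frac{S_i}\nu+\chi(S_i)+2\pi S_iH(x_i,x_i)+2\pi\sum_{j\ne i}S_j\mathcal G(x_i,x_j)-GMe(x_i)=\frac{\bar z}f+O(\varepsilon^{1/2}|\log\varepsilon|).$$

## 3. Linear Stability: $O(1)$ Eigenvalues

Take the steady states of Theorem 2 along a sequence with $\mathbf x^\varepsilon\to\mathbf x^*$. Let $(U,V)$ be the spot of strength $S=S_c(\mathbf x^*)$, and put

$$L_\lambda\phi=\Delta\phi-(1+\lambda)\phi+(2UZ-3U^2)\phi+(a+\lambda)U^2\,\Phi*\phi.$$

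Call $\lambda$ a *core eigenvalue* if $L_\lambda\phi+cU^2=0$, $\int\phi=0$ has a nonzero solution in $X\times\mathbb C$. In angular modes two and higher this is the splitting problem of [1, 3]. It depends only on $S$ and $f$.

**Theorem 3.** *The eigenvalues of the linearization of (1.1) with $\operatorname{Re}\lambda\ge0$ are uniformly bounded. Each nonzero limit point of them is a core eigenvalue. Conversely, each core eigenvalue with positive real part is a limit of eigenvalues.*

We study a forced version of the eigenvalue problem:

$$
\begin{aligned}
(1+\lambda-\varepsilon^2\Delta-K_1T_\lambda)\phi&=r+\varepsilon^2g_1,\\
\varepsilon^2f(\tau_v\lambda-\Delta)\psi&=f\phi-r+\varepsilon^2g_2,\\
r&=2fuv\phi+fu^2\psi+\sum_i\big(\omega_i\,\beta_i\cdot y_i+(\eta h_i)(y_i)\big).
\end{aligned}\tag{3.1}
$$

The eigenvalue problem itself is the case $g_j=\beta_i=h_i=0$. Define

$$\|g\|_\circ=\|g\|_1+\varepsilon^{3/2}\|g\|_4,\qquad\mathcal N=\|\varepsilon^{-2}r\|_\circ+\sum_i\big(|\psi(x_i)|+|\beta_i|\big).$$

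**Lemma 4.** *Let $\varepsilon\to0$ and $\lambda\to\lambda_0$ with $\operatorname{Re}\lambda\ge0$. Suppose the $h_i$ converge in $Y$, and $\mathcal N$ and $\|g_j\|_\circ$ are bounded.*

*(a) We have $|\phi|\le C$ and $|\psi|\le C\log(2+d)$. Along a subsequence the $\beta_i$ converge, and $(\phi,\psi)\to(\phi_i,\psi_i)$ locally uniformly in each $y_i$.*

*(b) If $\|g_j\|_\circ\to0$, then $\phi_i\in X$ and the limits satisfy*

$$L_{\lambda_0}\phi_i+U^2(c_i+\beta_i\cdot y)=-h_i,\qquad\int\phi_i=0,\tag{3.2}$$

*for some constants $c_i$. If all the limits $\phi_i,c_i,\beta_i,h_i$ vanish, then $\mathcal N\to0$.*

*Proof.* (a) By Appendix B, $\|\varepsilon^{-2}\phi\|_\circ$ and $\|\phi\|_\infty$ are bounded. Then (B.2) bounds $\psi$. Local $W^{2,4}$ estimates give compactness.

(b) Insert $u=\varepsilon^2\mu+\varepsilon^2q$ into $r$. The terms containing $\mu$, $\omega_i$ or $h_i$ converge pointwise and are dominated by $Ce^{-d/4}$. By (2.2) and (2.11), the other terms contribute $O(\varepsilon^{1/2}|\log\varepsilon|)$ to $\|\varepsilon^{-2}r\|_\circ$. So, in this norm,

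$$\varepsilon^{-2}r=\varepsilon^{-2}\sum_i\eta r_i+o(1),\qquad r_i=2fUV\phi_i+U^2(f\psi_i+\beta_i\cdot y)+h_i\in Y.$$

Since $\|T_\lambda\phi\|_\infty\le C\|\phi\|_4\to0$, the limits satisfy

$$(1+\lambda_0-\Delta)\phi_i=r_i,\qquad\Delta(\phi_i+f\psi_i)=(a+\lambda_0)\phi_i.$$

Thus $\phi_i\in X$, and Liouville's theorem gives $\phi_i+f\psi_i=c_i+(a+\lambda_0)\Phi*\phi_i$. This proves everything except that $I_i:=\int\phi_i$ vanishes.

Subtracting $\sum\eta\phi_i$ in the first equation of (3.1) gives

$$\varepsilon^{-2}\phi=\varepsilon^{-2}\sum_i\eta\phi_i+\tilde q+o(1)\quad\text{in }\|\cdot\|_\circ,$$

where $\tilde q=K_1\mathcal A_\lambda T_\lambda(\varepsilon^{-2}\sum\eta\phi_i)$ is bounded in $L^{3/2}$. The operator $\mathcal A_\lambda$ is defined in Appendix B. Let $\bar\psi$ be the mean of $\psi$. The logarithmic kernel of the second equation gives

$$f\psi(x_i)=f\bar\psi-\Big(\frac{(a+\lambda_0)I_i}{2\pi}+o(1)\Big)|\log\varepsilon|.$$

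The left side is bounded, so all $I_i$ equal one number $I$. Integrating the second equation now yields

$$\tau_v|\Gamma|\,\lambda|\log\varepsilon|\Big(\frac{(a+\lambda_0)I}{2\pi}+o(1)\Big)=\varepsilon^{-2}\int_\Gamma(f\phi-r)+o(1).$$

The right side is bounded, so $I=0$ if $\lambda_0\ne0$.

If $\lambda_0=0$, then $\int r_i=I$ and $\mathcal A_\lambda1\to m$ uniformly. By symmetry of $\mathcal A_\lambda$, the right side tends to $-I\sum_i(1-fm(x_i^*))$. If $I\neq0$, admissibility would force $\lambda|\log\varepsilon|$ to have a negative limit. This contradicts $\operatorname{Re}\lambda\ge0$. ∎

*Proof of Theorem 3.* An eigenfunction satisfies $(\varepsilon^2\tau_v\lambda-\varepsilon^2\Delta+u^2)\psi=(1-2uv)\phi$, and $uv$ is bounded by (2.2) and (2.11). Kato's inequality gives $\|u^2\psi\|_1\le C\|\phi\|_1$. The heat semigroup is analytic on $L^1$, so the first equation gives

$$|1+\lambda|\,\|\phi\|_1\le C\|\phi\|_1.\tag{3.3}$$

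Since $\phi=0$ implies $\psi=0$, this bounds $\lambda$. Normalizing $\mathcal N=1$ and applying Lemma 4 identifies the limit points.

The argument for (3.3) also applies to core eigenvalues. There $\int\phi=0$ implies $\nabla\psi=O(|y|^{-2})$, so no boundary term arises. By the analytic Fredholm theorem, core eigenvalues in $\operatorname{Re}\lambda>0$ are therefore isolated.

Let $\lambda_0$ be one, with eigenfunction $\phi_0$, and take a small circle about it. Consider (3.1) with $h_1=\phi_0-U^2\Phi*\phi_0$ and all other data zero. For small $\varepsilon$ this problem has a unique solution on the circle, with $\mathcal N$ uniformly bounded. Otherwise Lemma 4, after normalization, would give a core eigenvalue on the circle.

By uniqueness in (3.2), $\phi\to\phi_0/(\lambda-\lambda_0)$ near $x_1$. The contour integral of $\phi$ is thus nonzero for small $\varepsilon$, and the circle encloses an eigenvalue. ∎

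## 4. Slow-Spot Dynamics: Small Eigenvalues

Translation invariance gives $L_0\nabla U=0$. By nondegeneracy, the only solutions of (3.2) with $\lambda_0=0$ and $h_i=0$ are $\phi_i=k\cdot\nabla U$ with $c_i=0$ and $\beta_i=0$. For $k\in\mathbb R^2$, nondegeneracy also gives a unique $\beta$ for which

$$L_0\phi+U^2\beta\cdot y=-k\cdot\nabla U+U^2\,\Phi*(k\cdot\nabla U)\tag{4.1}$$

has an odd solution in $X$. By $O(2)$ symmetry, $\beta=f\gamma^{-1}k$ for a real number $\gamma^{-1}$. Here $\gamma=\gamma(S,f)$ is the mobility of [1, 4], where the formal law of motion is $dx_i/dt=\varepsilon^2\gamma F_i$.

**Theorem 5.** *Suppose $\gamma^{-1}\ne0$. If eigenvalues $\lambda_\varepsilon\to0$ have $\operatorname{Re}\lambda_\varepsilon\ge0$, then*

$$\operatorname{dist}\big(\varepsilon^{-2}\lambda_\varepsilon,\ \operatorname{spec}(\gamma DF(\mathbf x^*))\big)\to0.$$

*Each eigenvalue of $\gamma DF(\mathbf x^*)$ with positive real part is the limit of such a sequence $\varepsilon^{-2}\lambda_\varepsilon$.*

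The proof uses derivatives of the construction in Section 2 as approximate eigenfunctions.

**Lemma 6.** *For all $\mathbf x$ near $\mathbf x^*$, with no symmetry imposed, the equations $\mathbf B=0$ determine $\mathbf S$ as a smooth function of $\mathbf x$. Let a dot denote $\varepsilon\,\mathbf k\cdot\partial_{\mathbf x}$ of the resulting family at $\mathbf x^\varepsilon$. Then*

$$\dot{\boldsymbol\alpha}=-\varepsilon^2f\big(DF(\mathbf x^*)+o(1)\big)\mathbf k,\qquad\|\varepsilon^{-2}\dot u\|_\circ+\|\dot v\|_4\le C|\mathbf k|,$$

*and $\dot u\to-k_i\cdot\nabla U$ in $L^4_{\rm loc}(dy_i)$.*

*Proof.* Pull back by a smooth family of diffeomorphisms of $\Gamma$ that carry the charts at $\mathbf x^*$ to those at $\mathbf x$. Then $\mu$ has no explicit dependence on $\mathbf x$, while $\Delta,T,M,\mathcal G$ become smooth families of operators.

Their $\mathbf x$-derivatives have the same orders. The $\mathbf x$-derivatives of $\sigma_i$ are still $O(|\xi|^2)$, and those of $\mathcal G+\frac1{2\pi}\log|\xi-\xi'|$ are still Lipschitz. At fixed unknowns,

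$$\partial_{\mathbf x}q=\mathcal A\big[\varepsilon^2(\partial_{\mathbf x}\Delta)q+K_1(\partial_{\mathbf x}T)(\mu+q)+\partial_{\mathbf x}e\big].$$

By (B.1) this obeys the same bounds as $q$, and likewise for the second derivatives. The bounds in (2.2)–(2.4) and (2.8) therefore survive two differentiations.

Differentiating the fixed-point equation shows that (2.9) holds in $C^2$ with respect to $(\mathbf x,\mathbf S)$. The decay of $U_S$ and its $S$-derivatives makes $\mathcal E_i^0$ bounded in $C^2$. Hence $\boldsymbol\alpha/\varepsilon$ and $\mathbf B$ are bounded in $C^2$, and their uniform convergence improves to $C^1$ convergence. The implicit function theorem gives $\mathbf S(\mathbf x)$ and the formula for $\dot{\boldsymbol\alpha}$.

The total $\mathbf x$-derivatives of the pulled-back $U_i,q,z$ obey the same bounds as these functions, and the dot multiplies them by $\varepsilon$. Undoing the pullback adds $-\varepsilon\mathcal V\cdot\nabla$, where $\mathcal V$ is a smooth vector field with $\mathcal V(x_i)=k_i$. On $\eta U_i$ this produces $-k_i\cdot\nabla U+o(1)$. The remaining terms are controlled by

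$$\|\varepsilon\nabla q\|_{3/2}\le C,\qquad\|\varepsilon\nabla q\|_4\le C\varepsilon^{-1/2},\qquad\|\varepsilon\nabla z\|_4\le C\varepsilon\|\Delta z\|_2\le C,$$

which follow from (B.1) and (1.3). ∎

*Proof of Theorem 5.* Take $h_i=0$ in (3.1), regard the $\beta_i$ as unknowns, and impose $\int\eta\phi\nabla U\,dy_i=0$ for each $i$. For small $\varepsilon$ and $|\lambda|$, with $\operatorname{Re}\lambda\ge0$, we have

$$\mathcal N\le C(\|g_1\|_\circ+\|g_2\|_\circ).$$

Indeed, otherwise Lemma 4 would produce a nonzero translation mode, which the constraints exclude. The constrained problem is Fredholm of index zero, so it is uniquely solvable.

Let $\boldsymbol\beta=\mathcal B_\varepsilon(\lambda)\mathbf k$ be its multiplier for the data

$$\varepsilon^2g_1=-\dot u+K_1\lambda^{-1}(T_\lambda-T)\dot u,\qquad g_2=-f\tau_v\dot v.$$

These data are bounded by Lemma 6. In $L^4_{\rm loc}(dy_i)$ we have $\varepsilon^2g_1\to k_i\cdot\nabla U$ and $\varepsilon^2g_2\to0$. By Lemma 4(a) and Liouville's theorem, the odd part of each local limit solves (4.1). Hence $\mathcal B_\varepsilon(\lambda)\to f\gamma^{-1}I$ as $(\varepsilon,\lambda)\to0$.

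By (2.7), $(\dot u,\dot v)$ solves (3.1) with $\lambda=0$, $\boldsymbol\beta=\dot{\boldsymbol\alpha}$ and no other forcing. By Lemma 6, any pair $(\phi,\psi)$ is uniquely the sum of some $(\dot u,\dot v)$ and a remainder satisfying the constraints. It solves the eigenvalue problem exactly when the remainder is $\lambda$ times the solution just constructed and the total multiplier vanishes. The last condition is

$$\lambda\mathcal B_\varepsilon(\lambda)\mathbf k=\varepsilon^2f\big(DF(\mathbf x^*)+o(1)\big)\mathbf k.$$

This proves the first assertion. The second follows from Hurwitz's theorem, applied to the determinant as a function of $\lambda/\varepsilon^2$. ∎

For weak spots the required properties of the core can be proved; see Appendix A.4.

**Proposition 7.** *There is $S_0=S_0(f)>0$ such that, for $0<S<S_0$, we have $S\notin\mathcal S_f$, $0<\gamma<\infty$, and no nonzero core eigenvalue has $\operatorname{Re}\lambda\ge0$.*

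Combining this with Theorems 3 and 5 gives the following criterion.

**Corollary 8.** *Let $S_c(\mathbf x^*)<S_0(f)$, let $\tau_v,\tau_w>0$ be arbitrary, and let $\varepsilon$ be small. If all eigenvalues of $DF(\mathbf x^*)$ have negative real part, then so do all eigenvalues of the steady state. If one has positive real part, the steady state is linearly unstable.*

## 5. Examples of the Theory

### 5.1 The recirculation threshold

**Proposition 9.** *Fix any $\varepsilon>0$.*

*(a) If $f\min m\ge1+\varepsilon^2\|\Delta m\|_\infty$, then (1.1) has no nonnegative steady state.*

*(b) If $f\max m<1$, it has a positive steady state.*

*Proof.* (a) Test (1.2) with $m$, using $(1-K_1T)m=1$ and $\int u=\int u^2v$. This gives

$$\int(1-fm)u^2v=\varepsilon^2\int me+\varepsilon^2\int u\Delta m.\tag{5.1}$$

Under the hypothesis, the left side is at most $-\varepsilon^2\|\Delta m\|_\infty\int u$. The right side is strictly larger.

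(b) Since $(a-K_1T)m=1-fm>0$, Schur's test gives $K_1\|T\|_{L^2}<a$. Let $\delta=\varepsilon^2\min e$. For $u\in C(\Gamma)$, put $\tilde u=\max(u,\delta)$ and solve $-\varepsilon^2\Delta v+\tilde u^2v=\tilde u$. Then $0<v\le1/\delta$.

For $\theta\in[0,1]$, any solution of $u=\mathcal A(\varepsilon^2e+\theta f\tilde u^2v)$ satisfies $u\ge\delta$ and

$$(1-\theta f-\varepsilon^2\Delta-K_1T)(u+\theta fv)=\varepsilon^2e+\theta f(1-\theta f-K_1T)v.$$

The operator on the left is coercive uniformly in $\theta$. So $u+\theta fv$ is bounded in $H^2\subset C(\Gamma)$. The Leray–Schauder theorem gives a solution at $\theta=1$. ∎

On the unit ball, $m=1/(1-K_1p)$ is constant, where

$$p=T1=\frac{K_2}{K_2+\sqrt{D_w}\,I_{3/2}(D_w^{-1/2})/I_{1/2}(D_w^{-1/2})}.$$

Thus, **for every $\varepsilon>0$, a positive steady state exists on the ball if and only if $K_1<\min\{1,(1-f)/p\}$**. This is the number $K_1^\star$ of [1]. No other scaling of the ansatz can produce a steady state beyond it.

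In a general cell, the threshold for spots depends on their location. If $\varepsilon^{-2}u^2v$ tends to a multiple of $\sum\delta_{x_i}$, then (5.1) shows that $\mathbf x$ must be admissible. Conversely, suppose a nontrivial rotation preserving $\Omega$ and $x_0$ fixes $x_1\in\Gamma$. Then $\{x_1\}$ is a symmetry class. Theorem 2 gives a spot there whenever $fm(x_1)<1$ and $S_c\notin\mathcal S_f$, whatever the values of $m$ elsewhere.

The dimensional scaling in Appendix A of [1] only produces $K_1<1-f$. In that range $f\max m<1$ on every domain, so all configurations are admissible. The threshold concerns (1.1) on the full range $0\le K_1<1$ analysed in [1].

### 5.2 $N$-spot configurations

**Corollary 10.** *Suppose $f\max m<1$, and let $\mathcal C$ be a symmetry class with nonzero Euler characteristic. If $E_0$ is below a constant independent of $\varepsilon$, then for small $\varepsilon$ there is an $N$-spot steady state with configuration in $\mathcal C$. On the ball this holds for every $E_0$ with $S_c\notin\mathcal S_f$.*

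*Proof.* Let $\mathcal H=\sum_{i<j}\log|x_i-x_j|$. By (2.1), $F/S_c=\nabla\mathcal H+O(1)$.

We claim that $|\nabla\mathcal H|\to\infty$ at collisions. Take a maximal cluster $\mathcal I$ of points tending to one limit, and fix $l\in\mathcal I$. For $i\in\mathcal I$, move $x_i$ along the tangential part of $x_i-x_l$, and keep the other points fixed. This vector tends to zero. The derivative of $\mathcal H$ along it tends to the number of pairs in $\mathcal I$, which proves the claim.

So for large $L$, the compact set $\mathcal C\cap\{\mathcal H\ge-L\}$ is a deformation retract of $\mathcal C$, and $F$ points inward on its boundary. By the Poincaré–Hopf theorem, the index of $F$ there is the Euler characteristic of $\mathcal C$, up to sign. Finally, $S_c\le CE_0$ in general, and $S_c$ is constant on the ball. Apply Theorem 2. ∎

Three cases follow.

- **No symmetry.** If $\Gamma$ has genus $g$, the configuration space has Euler characteristic $\prod_{j=0}^{N-1}(2-2g-j)$. For small $E_0$ we obtain one and two spots when $g=0$, and any number of spots when $g\ge2$.
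- **Rings on the ball.** Regular $N$-gons about an axis through $x_0$, with a vertex on a fixed meridian, form an interval. Rings of every $N\ge2$ therefore exist whenever $K_1<K_1^\star$ and $S_c\notin\mathcal S_f$.
- **Ellipsoids.** Put $x_0$ on a principal axis. Place the spots in a fixed order on a principal ellipse through that axis, symmetrically about the axis. This class is an open simplex, so every $N$ occurs for small $E_0$.

### 5.3 A stable one-spot configuration

Let $\Omega$ be the ball, with $K_1<K_1^\star$, $x_0\ne0$ and $N=1$. The self-interaction vanishes by symmetry, so $F=\nabla GMe$. At $x^*=x_0/|x_0|$, axial symmetry gives $F=0$ and

$$DF(x^*)=\frac12\Big(\frac1{4\pi}\int_\Gamma Me-Me(x^*)\Big)I.$$

All Legendre coefficients of $Me$ are positive, being $E_0K_2g_l(|x_0|)/(4\pi D_w)$ in the notation of [1, Appendix C]. So $DF(x^*)$ is negative definite. For $S_c<S_0(f)$ and small $\varepsilon$, there is therefore a linearly stable spot concentrating at the point nearest the source.

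## 6. Discussion

The steady spot patterns predicted in [1] are exact solutions under the index condition of Theorem 2, and the theory does not depend on spherical geometry. Shape and coupling enter through the function $m$, the feed $Me$ and the kernel $\mathcal G$. The $O(1)$ spectrum depends on them only through the strength $S_c$. In particular, fixed time constants cannot cause an $O(1)$ Hopf instability of weak spots.

Several questions remain open:

- We have not located the exceptional set $\mathcal S_f$.
- For $S\ge S_0$, we have not determined the core spectrum or the sign of $\gamma$. Theorems 3 and 5 then reduce stability to properties of a single planar spot.
- The competition threshold of [1] lies at $S=O(\nu^{1/2})$, outside our regime of fixed strength.
- We have justified the equilibria of the slow dynamics and its linearization about them, but not the time-dependent law of motion.

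## Appendix A. Derivation of Propositions 1 and 7

### A.1 The limit of zero strength

Put $s=fS$, $t=s^2$, $U=sW$, $b=sc$ and $\tilde\alpha=s\alpha$. Then $\mathcal F=0$ becomes

$$W=(1-\Delta)^{-1}(\Pi W^2),\qquad\int W=\frac{2\pi}a,\qquad\int yW=0,\tag{A.1}$$

where $\Pi=b+\tilde\alpha\cdot y+t(a\Phi*W-W)$. This system is polynomial and is defined for all real $t$. The nonlinearity decays faster than the weight in $X$, so the system is a compact perturbation of the identity.

The equation $\Delta W_*-W_*+W_*^2=0$ has a unique positive radial decaying solution. The kernel of $L_*=\Delta-1+2W_*$ is spanned by $\partial_1W_*$ and $\partial_2W_*$ [12, 13]. So at $t=0$, (A.1) has exactly one nonnegative radial solution, $W=W_*/b$.

An element of the kernel at this solution satisfies $L_*\phi+W^2(b'+\alpha'\cdot y)=0$. Testing with $\nabla W_*$ gives $\alpha'=0$. Since $L_*W_*=W_*^2$, we get $\phi=-b'b^{-2}W_*+k\cdot\nabla W_*$. The two constraints give $b'=0$ and $k=0$. The implicit function theorem now gives an initial branch, which is radial by uniqueness.

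### A.2 An a priori bound

**Claim.** *For spots with $0<s\le s_1$, the pair $(W,b)$ is bounded in $X\times\mathbb R$.*

Let $\rho=|y|$. We have $0<U<Z$ and $0\le\rho Z'\le s$. The function

$$E=\tfrac12U'^2-\tfrac12U^2+\tfrac13ZU^3-\tfrac14U^4$$

satisfies

$$\rho E'=-U'^2+\tfrac13\rho Z'U^3.\tag{A.2}$$

Integrate $(\rho^2E)'$, and use $\int(|\nabla U|^2+U^2)=\int(ZU^3-U^4)$. This gives the Pohozaev identity

$$\int U^2=2\int|\nabla U|^2+\frac12\int U^4+\int\rho Z'U^3.$$

Thus $\|\nabla W\|_2\le\|W\|_2$. Nash's inequality $\|W\|_2^2\le C\|W\|_1\|\nabla W\|_2$ then bounds $W$ in $H^1$. From $\Delta Z=aU$ we get $0\le Z-Z(0)\le Cs\log(2+\rho)$.

At the maximum of $U$ we have $UZ>1$. Let $\rho_1$ be the largest radius at which $UZ=\frac12$. Beyond it, $U/2\le\Delta U\le U$, so

$$U(\rho)\le U(\rho_1)e^{-2(\rho-\rho_1)/3},\qquad\rho|U'(\rho)|\le\int_\rho^\infty rU\,dr.\tag{A.3}$$

Suppose first that $A:=sZ(0)$ is bounded. The radial Sobolev inequality gives $UZ\le C\rho^{-1/2}\log(2+\rho)$, so $\rho_1$ is bounded. Local elliptic estimates, (A.3) and (A.1) then prove the claim.

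It remains to exclude $A\to\infty$. In that case $Z(0)\to\infty$. Integrating the equation for $W$ gives $A\|W\|_2^2\le\int W+t\int W^3\le C$, and also $W(\rho_1)\le1/(2A)$. If $\rho_1$ stayed bounded, these facts and (A.3) would give $\int W\to0$, contrary to (A.1). So $\rho_1\to\infty$.

By (A.3) and continuous dependence for ODEs, $Z(\rho_1)U(\rho_1+\cdot)$ converges in $C^1_{\rm loc}(\mathbb R)$ to a solution of $R''-R+R^2=0$. This solution has $R(0)=\frac12$ and $R(+\infty)=0$, so it is a translate of $\frac32\operatorname{sech}^2(\cdot/2)$. Choose $L$ with $R(-L)<\frac12$ and $R'(-L)>0$, and put $\rho_2=\rho_1-L$. By (A.2), (A.3) and $s/Z(0)\to0$,

$$\rho_1Z(\rho_1)^2E(\rho_2)\to\int_{-L}^\infty R'^2>0.$$

Thus at $\rho_2$ we have $E>0$, $U'>0$ and $UZ<\frac12$.

Now decrease $\rho$ from $\rho_2$. As long as $E>0$ and $U'>0$, we have $UZ<\frac12$, and hence $U'^2\ge2E+\frac23U^2$. Also $sU\le s/(2Z(0))\to0$, so (A.2) gives $E'<0$. Therefore $U'^2\ge2E\ge2E(\rho_2)>0$ all the way to $\rho=0$. This contradicts $U'(0)=0$. ∎

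### A.3 Global continuation

We use the analytic bifurcation theorem of Dancer and of Buffoni and Toland [14, Theorem 9.1.1]. It concerns an analytic map with Fredholm derivative of index zero, whose closed bounded sets of zeros are compact. Consider a branch bifurcating transversally from a simple eigenvalue, along which the parameter is not constant. The theorem extends it to a continuous curve of zeros, parametrized by $\tau\ge0$, with these properties:

1. The values of $\tau$ at which the derivative is singular have no accumulation point.
2. Near each $\tau$, the curve has an analytic reparametrization.
3. The curve tends to infinity in norm, or is periodic.
4. If a nonsingular point is visited twice, the curve is periodic, and the two visits differ by a multiple of the least period.

To apply it, append the equation $t(\ell-t)=0$ to (A.1), with $\ell$ as the parameter and $t$ as an unknown. The solution at $t=0$ gives the trivial line. The initial branch, with $\ell=t$, bifurcates from it transversally at $\ell=0$. While $t\ne0$, the enlarged derivative is invertible exactly when that of (A.1) is.

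By property 2, rotation invariance propagates along the curve. In particular $\tilde\alpha=0$.

Positivity propagates while $t>0$. The condition $\Pi>0$ holds initially. It is open because $\Phi*W\to+\infty$ at infinity, locally uniformly along the curve. It implies $W>0$ by (A.1). It is closed by the strong maximum principle for $-\Delta V+U^2V=U$, since $\Pi=sfV$.

Suppose $t$ first returns to zero at $\tau_1>0$. By A.1 the curve is then at its starting point, and it arrives along the initial branch. So nonsingular points are visited twice, with parameter differences less than $\tau_1$ and tending to $\tau_1$. This contradicts property 4.

Hence $t>0$ for all $\tau>0$, and the curve is not periodic. By property 3 and A.2, $t\to\infty$. Let $\mathcal S_f$ be the set of positive strengths at its singular points. By property 1, it is finite in each bounded interval. If $J$ avoids $\mathcal S_f$, some injective subarc of nonsingular points crosses $J$. By the implicit function theorem, this subarc is an analytic graph over $J$. This proves Proposition 1. ∎

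### A.4 Weak spots

On the initial branch, $U^2=tW^2$ and $2UZ-3U^2=2W\Pi-tW^2$. So $L_\lambda\to L_*-\lambda$ as $t\to0$. Since $UV=W\Pi/f$ is uniformly bounded, (3.3) bounds the core eigenvalues in $\operatorname{Re}\lambda\ge0$ uniformly.

Suppose such eigenvalues had a nonzero limit $\lambda$ as $t\to0$. After rescaling $c$, we would get a nonzero solution of $(L_*-\lambda)\phi+cW_*^2=0$ with $\int\phi=0$. Integrating determines $c$ and gives

$$L_*\phi-2\frac{\int W_*\phi}{\int W_*^2}W_*^2=\lambda\phi.$$

By Wei's theorem [15], every nonzero eigenvalue of this problem in $H^1(\mathbb R^2)$ has negative real part. This is a contradiction.

For $(t,\lambda)$ near zero, A.1 shows that the problem

$$L_\lambda\phi+W^2(c+\beta\cdot y)=-k\cdot\nabla W+tW^2\,\Phi*(k\cdot\nabla W),\qquad\int\phi=0,\quad\int y\phi=0\tag{A.4}$$

has a unique solution, continuous in $(t,\lambda)$. Testing with $\nabla W$ at $t=\lambda=0$ gives

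$$\beta=\frac{3\int(\partial_1W)^2}{\int W^3}\,k.$$

At $\lambda=0$, (A.4) is (4.1) after a positive rescaling. So $0<\gamma<\infty$ for small $S$.

Finally, write a core eigenfunction with small $\lambda\ne0$ as $k\cdot\nabla W-\lambda\phi$, where $\int y\phi=0$. Then $\phi$ solves (A.4) with $\beta=0$. This forces $k=0$, and hence $\phi=0$. Proposition 7 follows. ∎

## Appendix B. Green's Functions and Related Estimates

We use the standard pseudodifferential calculus [16].

**The bulk operator.** We have $T_\lambda=K_2(\Lambda_\lambda+K_2)^{-1}$, where the Dirichlet-to-Neumann map $\Lambda_\lambda$ is classical of order one, with principal symbol $D_w|k|$. So $T_\lambda$ has order $-1$, and it is holomorphic for $\operatorname{Re}\lambda>-1/\tau_w$. Its kernel is symmetric and equals

$$\frac{K_2}{2\pi D_w|x-x'|}+O\big(1+\big|\log|x-x'|\big|\big).$$

The maximum principle shows that $T$ is positive and $T1<1$. Kato's inequality gives $|T_\lambda\phi|\le T|\phi|$ for $\operatorname{Re}\lambda\ge0$.

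**The activator resolvent.** For $\operatorname{Re}\lambda\ge0$, let $\mathcal A_\lambda=(1+\lambda-\varepsilon^2\Delta-K_1T_\lambda)^{-1}$. By a Neumann series, its norm is at most $1/(1-K_1)$ on every $L^r$, $1\le r\le\infty$. The operator $\mathcal A=\mathcal A_0$ is positive.

If $q=\mathcal A_\lambda g$ with $\lambda$ bounded, the equation then bounds $\varepsilon^2\Delta q$. Elliptic estimates and interpolation give, for $1<r<\infty$,

$$\|q\|_r+\varepsilon\|\nabla q\|_r+\varepsilon^2\|\nabla^2q\|_r\le C\|g\|_r,\qquad\|q\|_\infty\le C\varepsilon^{-1/2}\|g\|_4.\tag{B.1}$$

**The kernel of $\mathcal G$.** We have $\mathcal G=G-(fK_1/a)GTM$. In a conformal chart, $G+\frac1{2\pi}\log|\xi-\xi'|$ is smooth. The function $\log(|x-x'|/|\xi-\xi'|)$ is $C^1$, and in our charts it is $O(|\xi|^2+|\xi'|^2)$.

The operator $GTM$ has principal symbol $(K_2/D_w)|k|^{-3}$. The operator with kernel $|x-x'|$ has principal symbol $-2\pi|k|^{-3}$. So $GTM$ differs from the operator with kernel $-K_2|x-x'|/(2\pi D_w)$ by one of order $-4$, whose kernel on a surface is $C^1$. This proves (2.1). The same argument applies to smooth families of these operators.

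**The inhibitor resolvent.** Let $(\tau_v\lambda-\Delta)\psi=g$, with $\lambda$ bounded and $\operatorname{Re}\lambda\ge0$. The map $g\mapsto\psi-\bar\psi$ has kernel $-\frac1{2\pi}\log|x-x'|+O(1)$. Write $\log\varrho=\log(\varepsilon+\varrho)-\log(1+\varepsilon/\varrho)$ with $\varrho=|x-x'|$. The last term is bounded for $\varrho\geq\varepsilon$, and has $L^{4/3}$ norm $O(\varepsilon^{3/2})$ on $\varrho<\varepsilon$. Hölder's inequality gives

$$|\psi-\bar\psi|\le C|\log\varepsilon|\,\|g\|_\circ,\qquad|\psi(x)-\psi(x_i)|\le C\log\big(2+|x-x_i|/\varepsilon\big)\|g\|_\circ.\tag{B.2}$$
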